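\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Partitions into a prescribed number of distinct polynomial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an integer-valued polynomial of degree $d\ge2$, and let $q_f(n,s)$ count the partitions of $n$ into exactly $s$ distinct values of $f$. We study $q_f(n,s)$ as $s\to\infty$, uniformly in $n$. Put $E=n-f(1)-\dots-f(s)$. We prove the saddle-point formula whenever $E/s^{d-1/5}\to\infty$, show that this range is best possible, and deduce log-concavity in $s$. For smaller $E$ we find a different asymptotic formula, in which Bethe's level density is corrected by a theta function and by a single far-displaced part. We also show that the last $n$ with $q_f(n,s)=0$ has $E\sim c_fs^{d-1/2}$ with $c_f$ explicit, extending a theorem of Bateman, Hildebrand and Purdy from squares to all polynomials.
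\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A partition of $n$ into $s$ distinct parts is a set of $s$ positive integers with sum $n$. Let $f$ be an integer-valued polynomial of degree $d\ge2$ with $0<f(1)<f(2)<\cdots$, and put
\[
q_f(n,s):=\#\Big\{S\subset\N:\ |S|=s,\ \sum_{j\in S}f(j)=n\Big\}.
\]
This vanishes unless $n\ge P_s:=f(1)+\dots+f(s)$. Our aim is to describe $q_f(n,s)$ for large $s$, as $n$ runs from the last non-representable integer to infinity.

When the number of parts is free, the subject goes back to Hardy and Ramanujan \cite{HR}, whose formula for the ordinary partition function is
\begin{equation}\label{HR}
p(r)\sim\frac{e^{\kappa\sqrt r}}{4\sqrt3\,r},\qquad\kappa:=\pi\sqrt{2/3}.
\end{equation}
Powers were treated by Wright \cite{W}, Vaughan \cite{V} and Gafni \cite{G}, and polynomial values by Roth and Szekeres \cite{RS}, Dunn and Robles \cite{DR}, and Debruyne and Tenenbaum \cite{DT}.

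For $f(j)=j$, Szekeres \cite{Sz} gave a formula that is uniform in the number of parts, and deduced unimodality. For $d\ge2$ the problem has been studied in three separate ranges. If $s$ is fixed, it is Waring's problem. If $s$ is near its typical value, it is the subject of limit theorems for the number of summands; see Hwang \cite{H} and \cite{LMT}. If $n$ is near $P_s$, then $q_f(n,s)$ is the level density of a cold gas of $s$ fermions. Here physicists use Bethe's formula \cite{B} and its refinements \cite{MB,RL}, which describe a smoothed density. The formula cannot always hold pointwise: Bateman, Hildebrand and Purdy \cite{BHP} proved that the largest integer that is not a sum of $s$ distinct squares is $P_s+(2s)^{3/2}+O(s^{5/4})$.

We prove one formula that joins these ranges, determine exactly where it fails, and find what replaces it. We use the circle method in the probabilistic form of Fristedt \cite{F}. There are two main points. First, Lemma \ref{near} locates all frequencies that can contribute. They include arcs around fractions with the large denominator $f(s+1)-f(s)$, and these cause the failure. Second, when those arcs cancel the main term, we separate the long rows and columns of an associated Young diagram and show that at most one of them matters. This is an instance of the one-big-jump principle of Nagaev \cite{N}; see also \cite{BBY}.

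We need some notation. As $s$ is prescribed, an affine change of $f$ allows us to assume that the numbers $f(j)-f(1)$ have greatest common divisor $1$. Write $\Delta f(j)=f(j+1)-f(j)$ and
\[
g:=\Delta f(s),\qquad u:=\frac{n-P_s}{g},\qquad D:=\gcd_{j\in\Z}\Delta^2f(j),\qquad u_0:=\sqrt{\frac{Ds}{d-1}}.
\]
Then $\Delta f$ is constant modulo $D$ and coprime to $D$. For $n>P_s$ the function
\[
\Phi(\mu,t):=tn-\mu s+\sum_{j\ge1}\log\big(1+e^{\mu-tf(j)}\big)\qquad(\mu\in\R,\ t>0)
\]
has a unique minimum, as we check in Section \ref{proofs}. At that point put
\[
p_j:=\frac1{1+e^{tf(j)-\mu}},\quad
\Sigma:=\sum_{j\ge1}p_j(1-p_j)\begin{pmatrix}1&f(j)\\f(j)&f(j)^2\end{pmatrix},\quad
\cM(n,s):=\frac{e^{\Phi(\mu,t)}}{2\pi\sqrt{\det\Sigma}}.
\]

\begin{theorem}\label{hot}
If $s\to\infty$ and $u/s^{4/5}\to\infty$, then
\begin{equation}\label{saddle}
q_f(n,s)\sim\cM(n,s).
\end{equation}
Moreover, there is $s_0=s_0(f)$ such that $q_f(n,s)^2>q_f(n,s-1)\,q_f(n,s+1)$ whenever $s\ge s_0$ and $n\ge P_{s+1}$.
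\end{theorem}

There is no upper bound on $n$ here. Since $n\ge P_{s+1}$ implies $u\gg s$, for a given $n$ the formula covers every large $s$ except possibly the greatest one with $P_s\le n$.

For smaller $u$, call an integer $m$ \emph{admissible} if $mg\equiv n-P_s\pmod D$. Let $m_0$ be an admissible integer nearest to $u$, and let $\delta:=|u-m_0|\le D/2$. Put
\[
y_m:=\frac{(u-m)g}{f''(s)},\quad\Lambda:=\lfloor\sqrt u\log^2s\rfloor,\quad
\sigma_r^2:=\frac{16\sqrt6}{5\pi}\,r^{5/2},\quad
G(r,y):=\frac{p(r)}{\sqrt{2\pi}\,\sigma_r}e^{-y^2/2\sigma_r^2}.
\]

\begin{theorem}\label{cold}
Fix $\varepsilon,K>0$. Suppose that $u\le Ks^{4/5}$, that $u\ge(1+\varepsilon)u_0$ if $d=2$, and that $u\ge s^{4/7+\varepsilon}$ if $d\ge3$. Then, uniformly as $s\to\infty$,
\begin{equation}\label{coldf}
q_f(n,s)\sim\frac D{f''(s)}\sum_{\substack{m\ \mathrm{admissible}\\|m-u|\le\log s}}
\Big(G(m,y_m)+\sum_{\Lambda<|\ell|<m}G\big(m-|\ell|,\ y_m-\tfrac12\ell|\ell|\big)\Big).
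\end{equation}
\end{theorem}

Bethe's prediction is $p(\lfloor u\rfloor)/g$. The next statement measures its error.

\begin{corollary}\label{theta}
If $s^{3/4}\log s\le u\le Ks^{4/5}$ and $\chi:=\sigma_uf''(s)/(Dg)$, then
\[
q_f(n,s)\sim\frac{p(\lfloor u\rfloor)}g\sum_{h\in\Z}e^{-2\pi^2\chi^2h^2}\cos\frac{2\pi h\delta}D.
\]
There is no fixed $K$ for which \eqref{saddle} holds uniformly for $u\ge Ks^{4/5}$.
\end{corollary}

If instead $u=o(s^{3/4})$ and $\delta\gg1$, the sum over $\ell$ dominates \eqref{coldf}; see \eqref{lower}. Our last theorem treats the bottom of the range.

\begin{theorem}\label{gap}
For large $s$, the greatest integer $N_f(s)$ that is not a sum of exactly $s$ distinct values of $f$ satisfies
\[
N_f(s)=P_s+f'(s)\Big(\sqrt{\frac{Ds}{d-1}}+O(s^{1/3})\Big).
\]
Furthermore, uniformly for $(1+\varepsilon)u_0\le u\le s^{3/5}$,
\begin{equation}\label{logf}
\log q_f(n,s)\sim\kappa\Big(u-\sqrt{\frac{2\delta s}{d-1}}\Big)^{1/2}.
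\end{equation}
\end{theorem}

For $f(j)=j^d$ we have $D=\gcd_j(j^d-j)$, which is the product of the primes $p$ with $p-1\mid d-1$. Thus the largest integer that is not a sum of $s$ distinct cubes is $1^3+\dots+s^3+3\sqrt3\,s^{5/2}+O(s^{7/3})$. For squares the error term of \cite{BHP} is better than ours. For higher powers we know of no earlier determination of the order of $N_f(s)-P_s$.

When $d=2$, the theorems give an asymptotic formula for all $u\ge(1+\varepsilon)u_0$, and $u_0$ cannot be lowered. When $d\ge3$ and $u<s^{4/7+\varepsilon}$, we obtain only the logarithmic formula \eqref{logf}.

Implied constants, and positive constants $c,C$ that vary from line to line, may depend on $f,\varepsilon,K$. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$.

\section{Auxiliary lemmas}

Let $V$ be the real span of the polynomials $1,j,f(j)$, and let $V_0$ be the span of $1,f(j)$. Let $\cL\subset V$ and $\cL_0\subset V_0$ be the lattices of integer-valued members. By the definition of $D$ and our normalisation,
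\[
\cL=\Z+\Z j+\Z F,\qquad\cL_0=\Z+\Z f,\qquad F(j):=\frac{f(j)-f(0)-j\Delta f(0)}D.
\]

\subsection{Polynomials close to integers}
Let $L$ be large, let $L\ll X$, and let $I=\Z\cap[X,X+L]$ have least element $j_0$. By the equivalence of norms, polynomials $R$ of degree at most $d$ satisfy
\begin{equation}\label{norms}
\max_IR^2\asymp\frac1L\sum_{j\in I}R(j)^2\asymp\sum_{i=0}^dL^{2i}\big(\Delta^iR(j_0)\big)^2,\quad
R(j)\ll\Big(1+\frac{|j-X|}L\Big)^d\max_I|R|.
\end{equation}
Put $\omega=1$ if $d=2$ and $\omega=\min(1,L^3/X)$ if $d\ge3$. The first half of the next proof is the self-correction argument for polynomials, as in \cite{RSu}.

\begin{lemma}\label{near}
Let $R\in V$ and $\eta^2:=L^{-1}\sum_{j\in I}\|R(j)\|^2$. If $\eta\le c\omega$ with $c$ small, there is $\Pi\in\cL$ with $\max_I|R-\Pi|\ll\eta$.
\end{lemma}

\begin{proof}
For $x\in I$ there are $\gg L$ integers $h$ with $x+(d+1)h\in I$. Average the identity
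\[
R(x)=\sum_{i=1}^{d+1}(-1)^{i-1}\binom{d+1}iR(x+ih)
\]
over them, after taking $\|\cdot\|$. This gives $\|R(x)\|\ll\eta$ throughout $I$. The integers nearest to the $R(x)$ have $(d+1)$st differences $O(\eta)$, which must vanish. They are therefore the values of an integer-valued polynomial $\Pi$ of degree at most $d$, and $\max_I|R-\Pi|\ll\eta$.

It remains to show that $\Pi\in V$. Let $\theta$ be the coefficient of $f$ in $R$. By \eqref{norms},
\[
\theta\Delta^if(j_0)=\Delta^i\Pi(j_0)+O(\eta L^{-i})\qquad(2\le i\le d).
\]
Put $\theta_0=\Delta^d\Pi/\Delta^df$. We claim that $\theta_0\Delta^if(j_0)=\Delta^i\Pi(j_0)$ for $2\le i\le d$. This holds for $i=d$. If it holds for $i+1\ge3$, then $\theta-\theta_0\ll\eta L^{-i-1}X^{i+1-d}$, and so
\[
\theta_0\Delta^if(j_0)-\Delta^i\Pi(j_0)\ll\eta(XL^{-i-1}+L^{-i})\ll\eta/\omega.
\]
The left side is a multiple of the constant $1/\Delta^df$, so it is zero. This proves the claim, and hence $\Pi-\theta_0f$ is linear.
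\end{proof}

\subsection{A local limit theorem}
Let $\xi_1,\xi_2,\dots$ be independent $\{0,1\}$-valued variables with finite sum and with variances $w_j$. We say that they have \emph{profile} $(X,L,w)$ if $L\ll X$, $w\le1$, $W:=wL\to\infty$, and
\[
w_j\ll we^{-c|j-X|/L}\quad(j\ge1),\qquad w_j\gg w\quad(j\in I).
\]
For $R\in V$ put
\[
Q(R):=\sum_jw_jR(j)^2,\qquad\varphi(R):=\E\,e\Big(\sum_j(\xi_j-\E\xi_j)R(j)\Big).
\]
By \eqref{norms} we have $Q(R)\asymp W\max_IR^2$ and $\sum w_j|R(j)|^3\ll W^{-1/2}Q(R)^{3/2}$. Thus for fixed $A$, Lyapunov's theorem gives
\begin{equation}\label{clt}
\varphi(R)=e^{-2\pi^2Q(R)}+o(1)\qquad\text{uniformly for }Q(R)\le A.
\end{equation}
Also $|\varphi(R)|\le\exp(-8\sum w_j\|R(j)\|^2)\le e^{-cW\eta^2}$, so Lemma \ref{near} gives
\begin{equation}\label{major}
|\varphi(R)|\le e^{-cW\omega^2}+\sum_{\Pi\in\cL}e^{-cQ(R-\Pi)}\qquad(R\in V).
\end{equation}
Normalise Lebesgue measure so that $V/\cL$ and $V_0/\cL_0$ have volume $1$. Let $\cG$ and $\cG_0$ be the integrals of $e^{-2\pi^2Q}$ over $V$ and $V_0$. By \eqref{norms},
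\begin{equation}\label{Gsize}
\cG\ge X^{-O(1)},\qquad\cG_0\asymp(WLX^{d-1})^{-1}.
\end{equation}

\begin{lemma}\label{llt}
\textup{(i)} Suppose $W\omega^2/\log X\to\infty$. Let $a$ be a linear form on $V$ that is integral on $\cL$, and suppose that $b(R):=a(R)-\sum_j\E\xi_jR(j)$ is $o(Q(R)^{1/2})$ uniformly in $R$. Then
\[
\PP\Big(\sum_j\xi_jR(j)=a(R)\text{ for all }R\in V\Big)\sim\cG.
\]
\textup{(ii)} If $WL^4\ge X^2$, then
\[
\int_{V_0/\cL_0}\ \sum_{\Pi\in\cL\setminus\cL_0}e^{-cQ(R-\Pi)}\,dR\ll\cG_0\exp(-c'WL^4/X^2).
\]
\end{lemma}

\begin{proof}
(i) The probability is $\int_{V/\cL}\varphi(R)e(-b(R))\,dR$. Non-zero members of $\cL$ have $Q\gg W$, so the set $\{Q\le A\}$ embeds in $V/\cL$. On this set use \eqref{clt}. By \eqref{major} and unfolding, the rest contributes at most $e^{-cW\omega^2}+\int_{Q>A}e^{-cQ}$. The first term is $o(\cG)$, and the second is an arbitrarily small multiple of $\cG$ when $A$ is large.

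(ii) The group $\cL/\cL_0$ embeds in $V/V_0$, and its image consists of integer multiples of $j/D$. Unfolding each coset bounds the integral by $O(\cG_0)\sum_{k\ne0}e^{-ck^2Q_0/D^2}$, where $Q_0$ is the least value of $Q(R)$ for $R=j-\psi-\theta f(j)$. For such $R$, either $|\Delta R(j_0)|\ge1/2$, or $|\theta|\gg X^{1-d}$ and then $|\Delta^2R(j_0)|\gg1/X$. In both cases \eqref{norms} gives $Q(R)\gg WL^4/X^2$.
\end{proof}

\subsection{Young diagrams}\label{young}
In this subsection $\sqrt s\ll u\ll s^{4/5}$. Sets of size $s$ correspond to partitions $\lambda$ with at most $s$ parts, through $S=\{s+1-i+\lambda_i:1\le i\le s\}$. The \emph{content} of the cell in row $i$ and column $k$ is $\gamma=k-i$. The set $S$ is counted by $q_f(n,s)$ exactly when
\[
E_s(\lambda):=\sum_{\text{cells}}\Delta f(s+\gamma)=n-P_s.
\]
Suppose that this holds, and put $m=|\lambda|$. Reduction modulo $D$ shows that $m$ is admissible. If column $k$ has length $\ell$, it contributes $f(s+k)-f(s+k-\ell)\gg\ell g$, so $m\ll u$. By Taylor's formula,
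\begin{equation}\label{taylor}
y_m=\sum_{\text{cells}}\big(\gamma+O(\gamma^2/s)\big).
\end{equation}

We \emph{peel} $\lambda$ as follows. Remove the first row if it is longer than $\Lambda$. Otherwise remove the first column if it is longer than $\Lambda$. Repeat until neither step applies. Let $\ell_1,\dots,\ell_k$ be the lengths removed, taken positive for rows and negative for columns, and put $\ell^*=\sum|\ell_i|$. Then $k\Lambda\le\ell^*\ll u$. What remains is a \emph{core} of size $r=m-\ell^*$ inside a $\Lambda\times\Lambda$ box. Let $z$ be the sum of its contents, so that $|z|\le r\Lambda$. Each removal shifts the remaining contents by $1$. Since $\Lambda^2\le s$, \eqref{taylor} gives
\begin{equation}\label{peel}
y_m=\frac12\sum_{i}\ell_i|\ell_i|+z+O\Big((k+1)u+\frac1s\sum_i|\ell_i|^3\Big).
\end{equation}
In particular $y_m\ll u(\ell^*+\Lambda)$, and so
\begin{equation}\label{mu}
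m=u+o(\ell^*+\sqrt u).
\end{equation}

We count cores using the particle--hole description of partitions, as in \cite{D}. Put $Y:=u^{49/36}$ and
\[
G^*(r,z):=p(r)\exp\big(-|z|\min(|z|,Y)/2\sigma_r^2\big),
\]
so that $G\le G^*$.

\begin{lemma}\label{box}
Let $u$ be as in Theorem \ref{cold}. Let $r\asymp u$, $A\in\{\Lambda-1,\Lambda\}$ and $|s'-s|\le1$. Consider the partitions $\nu$ of $r$ with at most $\Lambda$ parts, each at most $A$.

\textup{(i)} At most $s^{O(1)}G^*(r,z)$ of them have content sum $z$.

\textup{(ii)} Suppose that $E\equiv rg\pmod D$ and that $y:=(E-rg)/f''(s)$ satisfies $|y|\le3Y$. Then the number with $E_{s'}(\nu)=E$ is asymptotic to $DG(r,y)/f''(s)$.
\end{lemma}

\begin{proof}
For $s'-\Lambda<j\le s'+A$ write $x=j-s'-\frac12$. Given $\xi_j\in\{0,1\}$, put $\zeta_x=\xi_j-1_{x<0}$. Partitions $\nu$ in the box correspond to configurations with $\sum\zeta_x=0$, where $\xi$ is the indicator function of $\{s'+1-i+\nu_i\}$. The size of $\nu$, its content sum and $E_{s'}(\nu)$ are then
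\[
\sum x\zeta_x,\qquad\tfrac12\sum x^2\zeta_x,\qquad\sum f(j)\zeta_x.
\]
Put $\beta=\pi/\sqrt{6r}$ and $h(x)=\frac12x^2-\pi^2/6\beta^2$, and let $|\tau|\le3Y/\sigma_r^2$. Give every configuration, whatever its value of $\sum\zeta_x$, the probability
\[
\Xi^{-1}\exp\sum_x\zeta_x\big(-\beta x+\tau h(x)\big),\qquad
\Xi=\prod_{0<x<A}(1+e^{-\beta x+\tau h(x)})\prod_{0<x<\Lambda}(1+e^{-\beta x-\tau h(x)}).
\]
A partition of $r$ with content sum $z$ has probability $\Xi^{-1}e^{-\beta r+\tau z}$. Let $\alpha=|\tau|\beta^{-2}$, so that $\alpha\ll u^{-5/36}$. Then $\tau h(x)\ll\alpha(1+\beta^2x^2)=o(1)$ throughout. Taking the other $\xi_j$ to be zero, we obtain independent variables with profile $(s,1/\beta,1)$. The lower bound on $u$ ensures that $W\omega^2\ge s^c$.

The even function $w(x)=e^x/(1+e^x)^2$ has moments $1$, $\pi^2/3$, $7\pi^4/15$ of orders $0,2,4$. Hence $1,x,h$ are orthogonal on $\R$ for the weight $w(\beta x)$, with squared norms
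\begin{equation}\label{var}
\frac1\beta,\qquad\frac{\pi^2}{3\beta^3},\qquad\frac{4\pi^4}{45\beta^5}=\sigma_r^2.
\end{equation}
Pair $x$ with $-x$, expand in powers of $\tau h(x)$, and apply the midpoint rule. The truncation is harmless because $\beta\Lambda\gg\log^2s$. We find
\begin{align*}
\log\Xi&=\frac{\pi^2}{6\beta}+\frac{\tau^2\sigma_r^2}2+O\Big(\beta+\alpha^2+\frac{\alpha^4}\beta\Big),&
\E\sum\zeta_x&=O\Big(1+\frac{\alpha^3}\beta\Big),\\
\E\sum h(x)\zeta_x&=\tau\sigma_r^2+O\Big(\frac1{\beta^2}+\frac{\alpha^3}{\beta^3}\Big),&
\E\sum x\zeta_x&=r+O\Big(\frac1\beta+\frac{\alpha^2}{\beta^2}\Big).
\end{align*}
The three sums are asymptotically uncorrelated, with variances asymptotic to \eqref{var}. Since $\alpha^4/\beta\ll u^{-1/18}$, the error in each mean is small compared with the standard deviation, and
\begin{equation}\label{Xi}
\Xi e^{\beta r}\sim\exp\big(\kappa\sqrt r+\tau^2\sigma_r^2/2\big).
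\end{equation}
The count in (i) is at most $\Xi e^{\beta r-\tau z}$. Taking $\tau=\operatorname{sgn}(z)\min(|z|,Y)/\sigma_r^2$ proves (i).

For (ii) take $\tau=y/\sigma_r^2$, and put
\[
\tilde h(x)=\frac{f(j)-f(s'+\frac12)-gx}{f''(s)}-\frac{\pi^2}{6\beta^2}=h(x)+O(|x|).
\]
We need the event $\sum\zeta_x=0$, $\sum x\zeta_x=r$, $\sum\tilde h(x)\zeta_x=y$. The congruence on $E$ makes the corresponding linear form integral on $\cL$. Replacing $h$ by $\tilde h$ changes the third sum by $O(\beta^{-2})=o(\sigma_r)$ in $L^2$, so Lemma \ref{llt}(i) applies. As $F-f''(s)\tilde h/D$ is linear, the event has probability asymptotic to
\[
\frac D{f''(s)}(2\pi)^{-3/2}\Big(\frac{\pi^2\sigma_r^2}{3\beta^4}\Big)^{-1/2}
=\frac D{f''(s)}\cdot\frac1{4\sqrt3\,r}\cdot\frac1{\sqrt{2\pi}\,\sigma_r}.
\]
On this event $z=y+O(r)$, and $\tau r\to0$. Multiplying by $\Xi e^{\beta r-\tau y}$ and using \eqref{Xi} and \eqref{HR} gives (ii).
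\end{proof}

\subsection{A reservoir of switches}
The last lemma refines the finite-difference constructions of Sprague \cite{Sp} and Graham \cite{Gr}.

\begin{lemma}\label{res}
Let $s$ be large and let $x_0\in[s,2s]$ be an integer. There is a family of sets $S\subset\Z\cap[x_0,\infty)$, with a common cardinality $O(\log s)$ and a common value $\sum_{j\in S}(j-x_0)\ll s^{1/3}$, whose sums $\sum_{j\in S}f(j)$ include $E_0+aD$ for some $E_0$ and all integers $a$ with $0\le aD\le s^{d-4/3}$.
\end{lemma}

\begin{proof}
Let $2\le i\le d$, and let the steps $h_1,\dots,h_i\in\N$ have distinct subset sums. Split the points $x+\sum_{l\in T}h_l$ according to the parity of $|T|$. We call this a \emph{switch}. Its halves have equal cardinalities and equal sums. If it lies in $[s,3s]$, their $f$-sums differ by the positive \emph{value} $\Delta_{h_1}\cdots\Delta_{h_i}f(x)\asymp h_1\cdots h_is^{d-i}$.

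Put $M=2^{d(d-1)/2}\Delta^df$ and $M'=d!M$. Then $D\mid M$, and $f$ has period $M'$ modulo $M$. With a large constant $B$, take the following switches.
\begin{enumerate}
\item For each class of $x$ modulo $M'$, take $M$ switches with steps $1,M'+1$. Their values are congruent to $\Delta^2f(x)$ modulo $M$.
\item Take $B$ switches with steps $1,2,\dots,2^{d-1}$. Each has value $M$.
\item For $2\le i\le d$ and $1\le2^a\le s^{1/3}$, take $B$ switches with steps $2^{a+l}M'$, $0\le l<i$. Their values are multiples of $M$ and are $\asymp2^{ai}s^{d-i}$.
\end{enumerate}
Place them disjointly to the right of $x_0$, in order of increasing width and with bounded gaps. A switch with parameter $a$ then lies within $O(2^a)$ of $x_0$. Choosing one half of each switch gives a family with the stated cardinality and sum.

For $i\ge3$, the values in (3) run from order $s^{d-i}$ to at least order $s^{d-i+1}$, by bounded ratios. So if $B$ is large, each value $v>M$ in (2) or (3) is at most the sum of the smaller ones, and their total exceeds $2s^{d-4/3}$. Their subset sums therefore contain every multiple of $M$ in $[0,2s^{d-4/3}]$. The subset sums from (1) are $O(s^{d-2})$ and cover all multiples of $D$ modulo $M$. Adding the two proves the lemma.
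\end{proof}

\section{Proof of Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{hot}]
The function $\Phi$ is strictly convex, and $\Phi\ge\mu(s'-s)+t(n-P_{s'})$ for every $s'$. Taking $s'=s$ and then $s'=s\pm1$ bounds $t$ and $|\mu|$ on each sublevel set. Also $\Phi\to\infty$ as $t\to0$ with $\mu$ bounded. So there is a unique minimum, and there $\sum p_j=s$ and $\sum p_jf(j)=n$.

Take independent $\xi_j$ with means $p_j$. Then $q_f(n,s')=e^{\Phi-\mu(s'-s)}\varpi(s')$, where
\begin{equation}\label{inv}
\varpi(s'):=\PP\Big(\sum\xi_j=s',\ \sum\xi_jf(j)=n\Big)=\int_0^1\!\!\int_0^1\varphi(\psi+\theta f)\,e\big((s-s')\psi\big)\,d\psi\,d\theta.
\end{equation}
Since $\cG_0=1/(2\pi\sqrt{\det\Sigma})$, we must show that $\varpi(s)\sim\cG_0$.

\emph{The profile.} Let $\mu^+=\max(\mu,1)$. If $\mu^+/t$ were bounded, $\sum p_j$ would be bounded. So the largest solution $X$ of $tf(X)=\mu^+$ exists and tends to infinity. Put $L=X/\mu^+$ and $w=\min(1,e^\mu)$. Then $t\asymp1/(LX^{d-1})$. Hence $t|f(j)-f(X)|\gg|j-X|/L$ for all $j\ge1$, and the left side is bounded on $I$. This gives the bounds on $w_j$ required of the profile $(X,L,w)$.

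If $\mu<1$, then $L=X$ and $W\asymp s$. If $\mu\ge1$, then $W=L$ and $|p_j-1_{j\le X}|\le e^{-c|j-X|/L}$, while $p_j\ge\frac12$ for $j\le X$. In this case $s\asymp X$, $s-X\ll L+1$, and
\begin{equation}\label{uL}
n-P_s=\sum_j(p_j-1_{j\le s})(f(j)-f(X))\ll X^{d-1}(L+1)^2.
\end{equation}
Thus $u\ll(L+1)^2$, and our hypothesis gives $L^5/X^2\to\infty$. In both cases $W\to\infty$, $\omega=1$ and $WL^4/X^2\to\infty$.

\emph{The integral.} On $\{Q\le A\}$ use \eqref{clt}, and elsewhere use \eqref{major}. The terms with $\Pi\in\cL_0$ contribute at most $\int_{V_0\cap\{Q>A\}}e^{-cQ}$, an arbitrarily small multiple of $\cG_0$. Those with $\Pi\notin\cL_0$ contribute $o(\cG_0)$ by Lemma \ref{llt}(ii). If $W\ge\log^2X$, the term $e^{-cW}$ is $o(\cG_0/W)$ by \eqref{Gsize}, and \eqref{saddle} follows.

Suppose that $W<\log^2X$. Then $\mu<1$, $s\asymp W$ and $\cG_0\asymp1/(WX^d)$. Put $x_j=e^{-tf(j)}$, $Z=\sum x_j\asymp X$, and $\rho(\theta)=Z^{-1}|\sum x_je(\theta f(j))|$. For a large fixed integer $k$ we have
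\[
\int_0^1\Big|\sum_{j\le y}e(\theta f(j))\Big|^{2k}d\theta\ll y^{2k-d}.
\]
This classical bound follows, on summing over the power sums of degree less than $d$, from the form $J_{k,d}(y)\ll y^{2k-d(d+1)/2}$ of Vinogradov's mean value theorem \cite[\S5]{BDG}. Partial summation and Minkowski's inequality give $\int_0^1\rho^{2k}\ll X^{-d}$. The region $\rho\ge\frac12$ thus has measure $O(X^{-d})$, and it contains $\{Q\le A\}$. There we argue as before, and the term $e^{-cW}$ again contributes $o(\cG_0/W)$.

For the remaining $\theta$ we integrate over $\psi$ first. Let $|s'-s|\le1$. The inner integral in \eqref{inv} has modulus at most $|\mathsf e(\theta)|/\mathsf e(0)$, where $\mathsf e(\theta)$ is the elementary symmetric function of degree $s'$ in the numbers $x_je(\theta f(j))$. Expand $s'!\,\mathsf e(\theta)$ as a signed sum, over permutations, of products of power sums. Each power sum has modulus at most $Z$. At most $s'^{2i}$ permutations have $s'-i$ cycles, and each has at least $s'-2i$ fixed points. Since $s'^2/Z\le X^{-1/2}$, we get $s'!\,\mathsf e(0)\sim Z^{s'}$ and
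\[
\frac{|\mathsf e(\theta)|}{\mathsf e(0)}\ll\sum_{i\ge0}X^{-i/2}\rho^{\max(s'-2i,0)}\ll\rho^{s'/2}+X^{-s'/8}.
\]
The region $\rho<\frac12$ therefore contributes $O(2^{-s/2}X^{-d})=o(\cG_0/W)$. This completes the proof of \eqref{saddle}.

\emph{Log-concavity.} If $n\ge P_{s+1}$, then $u\gg s$ and so $L^2\gg X$. The bound in Lemma \ref{llt}(ii) is now also $o(\cG_0/W)$. Let $v=(\Sigma^{-1})_{11}$. Then $v\gg1/W$ and $\psi^2\le vQ(\psi+\theta f)$, so
\[
\frac{4\sin^2\pi\psi}{\min(1,v)}\ll\min(1+Q,W).
\]
We may therefore repeat the argument with this weight inserted in \eqref{inv}. The result is
\[
2\varpi(s)-\varpi(s-1)-\varpi(s+1)=\cG_0\big(2-2e^{-v/2}+o(\min(1,v))\big),
\]
which is positive for large $s$. Hence $\varpi(s)^2>\varpi(s-1)\varpi(s+1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cold}]
Write $H(m,\ell)=G(m-|\ell|,y_m-\frac12\ell|\ell|)$. Let $\cT$ be the sum in \eqref{coldf}, so that $\cT=\sum H(m,\ell)$, with $\ell=0$ or $\Lambda<|\ell|<m$. We use $p(r)=s^{O(1)}e^{\kappa\sqrt r}$ for $r\ll u$ without comment.

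We first bound $\cT$ from below. Note that $2|y_{m_0}|\le(1+o(1))u_0^2$. One available term is $H(m_0,0)$. Another has $|\ell|=\lfloor\sqrt{2|y_{m_0}|}\rfloor$ with the sign of $y_{m_0}$, where we take $\ell=0$ if this length is at most $\Lambda$. For the latter term the second argument of $G$ is $O(\Lambda^2)=o(u^{5/4})$. Hence, for some constant $\varepsilon_0>0$,
\begin{equation}\label{lower}
\cT\ge e^{\kappa\sqrt{2\varepsilon_0u}},\qquad\cT\ge s^{-O(1)}e^{\kappa\sqrt u-CJ},\qquad
J:=\min\Big(\frac{s^2}{u^{5/2}},\sqrt{\frac su}\Big)\gg1.
\end{equation}
Since $Y^{3/2}=u^{2+1/24}$, we also have
\begin{equation}\label{tail}
G^*(r,z)\le p(r)\exp\big(-cu^{1/24}\sqrt{|z|/u}\,\big)\qquad(|z|>Y,\ r\ll u).
\end{equation}

Peel each partition counted by $q_f(n,s)$, and call $(m,\ell_1,\dots,\ell_k,z)$ its \emph{type}. There are $s^{O(k+1)}$ types with a given $k$. A type contains at most $p(r)$ partitions. If $r\ge\varepsilon_0u$, it contains at most $s^{O(1)}G^*(r,z)$, by Lemma \ref{box}(i). Call the type \emph{negligible} if one of these bounds is at most $\cT e^{-c(k+1)\log^2s}$. The negligible types contribute $o(\cT/f''(s))$ in all. By \eqref{mu},
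\begin{equation}\label{pr}
p(r)\ll\exp\big(\kappa\sqrt u-c\ell^*/\sqrt u\big),\qquad\ell^*/\sqrt u\gg k\log^2s.
\end{equation}
We show that four classes of types are negligible. In each we assume that the earlier ones do not apply.

(a) \emph{$r<\varepsilon_0u$.} Here $p(r)\le\cT e^{-c\sqrt u}$ by \eqref{lower}, and $\sqrt u\gg(k+1)\log^2s$.

(b) \emph{$\ell^*\ge C_1\sqrt s$, with $C_1$ a large constant.} Compare \eqref{pr} with \eqref{lower}. Outside this class the error in \eqref{peel} is $O((k+1)u)$, which is $O(s)$.

(c) \emph{$|m-u|>\log s$.} Then $|y_m|\gg s\log s$, so $|z|\gg s\log s$ by \eqref{peel}. The definition of $G^*$ if $|z|\le Y$, and \eqref{tail} otherwise, give $G^*(r,z)\le p(r)e^{-cJ\log^2s}$. Now use \eqref{pr} and \eqref{lower}.

(d) \emph{$k\ge2$ or $|z|>Y$.} We compare the type with a single term of $\cT$. We may assume that $\sqrt{2|z|}\le\varepsilon_0u/4$, since otherwise $G^*(r,z)\le1$. Put $z'=z$ if $|z|\le Y$, and $z'=0$ otherwise. Let $\ell$ have the sign of $y_m-z'$ and modulus $\lfloor\sqrt{2|y_m-z'|}\rfloor$, and replace it by $0$ if this modulus is at most $\Lambda$. If $a$ is the largest $|\ell_i|$ and $b=\ell^*-a$, then $\sum\ell_i^2\le a^2+ab\le(a+b/2)^2$. So \eqref{peel} shows that $r':=m-|\ell|$ satisfies
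\[
r'\ge r+\tfrac12\max(k-1,0)\Lambda-\sqrt{2|z-z'|}-O\big((k+1)\sqrt u\big).
\]
In particular $r'\asymp u$, and $H(m,\ell)$ is a term of $\cT$. We have $y_m-\frac12\ell|\ell|=z'+O(\Lambda^2)$ and $Y\Lambda^2=o(u^{5/2})$. Therefore
\[
\cT\ge s^{-O(1)}p(r')\exp(-z'^2/2\sigma_{r'}^2).
\]
If $|z|\le Y$, then $k\ge2$ and $r'\ge r+(k-1)\Lambda/3$. This gives $\cT\ge s^{-O(1)}G^*(r,z)e^{c(k-1)\log^2s}$. If $|z|>Y$, then
\[
\cT\ge s^{-O(1)}p(r)\exp\big(c\max(k-1,0)\log^2s-C\sqrt{|z|/u}\,\big),
\]
and we apply \eqref{tail}. In either case the type is negligible.

Call a pair $(m,\ell)$ in $\cT$ \emph{good} if $m-|\ell|\ge\varepsilon_0u$, $|\ell|<C_1\sqrt s$ and $|y_m-\frac12\ell|\ell||\le2Y$. Every remaining type has $k\le1$. By \eqref{peel} it belongs to a good pair, where $\ell=0$ stands for $k=0$.

Fix a good pair. The core $\nu$ may be any partition of $m-|\ell|$ as in Lemma \ref{box}, with $A=\Lambda-1$ if $\ell<0$ and $A=\Lambda$ otherwise. The condition $E_s(\lambda)=n-P_s$ prescribes $E_{s'}(\nu)$, where $s'=s-\operatorname{sgn}\ell$. The prescribed value satisfies the congruence in Lemma \ref{box}(ii), and has $y=y_m-\frac12\ell|\ell|+O(u)$. As $uY=o(u^{5/2})$, the pair accounts for $(1+o(1))DH(m,\ell)/f''(s)$ partitions.

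Finally, suppose that $(m,\ell)$ is not good. Put $r=m-|\ell|$ and $z=y_m-\frac12\ell|\ell|$. Then $H(m,\ell)\le G^*(r,z)$, and \eqref{peel} and \eqref{pr} hold. So (a), (b) or (d) shows that $H(m,\ell)\le\cT e^{-c\log^2s}$. The good pairs thus contribute $(1+o(1))\cT$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{theta}]
Let $|\ell|>\Lambda$. We have $y^2-(y-\frac12\ell|\ell|)^2\le\min(y^2,|y|\ell^2)\le|y|^{3/2}|\ell|$ for all real $y$, and $|y_m|^{3/2}\ll(s\log s)^{3/2}=o(u^2)$. Hence
\[
H(m,\ell)\le s^{O(1)}e^{-c|\ell|/\sqrt u}H(m,0),
\]
so the sum over $\ell$ may be dropped. In what remains we may replace $p(m)$ by $p(\lfloor u\rfloor)$ and $\sigma_m$ by $\sigma_u$. Since $\chi\ll1$, we may then sum over all admissible $m$. Poisson summation gives the stated formula.

Now let $u\asymp s^{4/5}$, so that $\chi\asymp1$. A change of $O(g)$ in $n$ takes $\delta$ from $0$ to $D/2+o(1)$. This changes $q_f(n,s)$ by a factor bounded away from $1$. It suffices to show that $\cM$ changes by a factor $1+o(1)$.

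In the notation of the proof of Theorem \ref{hot}, we have $n-P_s\ge\sum w_j|f(j)-f(s)|$. This is $\gg WLX^{d-1}$ when $L$ is large. Together with \eqref{uL} it forces $\mu\ge1$ and $L^2\asymp u$. Put $\beta=tg\asymp1/L$. Then $t(f(j)-f(X))\sim\beta(j-X)$ for $j-X\ll L$. Dominated convergence gives $s-X=o(L)$, $u\sim\pi^2/6\beta^2$ and $\det\Sigma\sim\pi^2g^2/3\beta^4$. Thus $2\pi\sqrt{\det\Sigma}\sim4\sqrt3\,ug$. Also the derivative of $\min\Phi$ with respect to $n$ is $t=o(1/g)$. These two facts prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $\sqrt s\ll u\le s^{3/5}$, and put
\[
\ell_0:=\sqrt{2|y_{m_0}|}=\sqrt{2\delta s/(d-1)}+O(1)\le u_0+O(1).
\]

\emph{Upper bounds for $q_f$.} Suppose that $u\asymp\sqrt s$ and $q_f(n,s)>0$. By \eqref{taylor}, some admissible $m\ll\sqrt s$ has $2|y_m|\le m^2+O(\sqrt s)$. Hence $m=u+O(1)$, and $\ell_0^2\le u^2+O(\sqrt s)$. Now take
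\[
n=P_s+(\lfloor u_0\rfloor-C)g+D\lfloor g/2\rfloor
\]
with $C$ a large integer. Then $\ell_0=u_0+O(1)$ and $u=u_0-C+O(1)$, so the last inequality fails. Thus $N_f(s)\ge P_s+g(u_0-O(1))$.

For general $u$ in our range, \eqref{peel} gives $\ell^*\ge\ell_0-o(u)$, and \eqref{mu} gives $m=u+o(u)$. So every core has size at most $u-\ell_0+o(u)$. There are $s^{O(u/\Lambda)}=e^{o(\sqrt u)}$ types. This proves the upper bound in \eqref{logf}.

\emph{A construction.} Let $B\in\{0,\Lambda\}$, and let $r\ge0$ satisfy
\begin{equation}\label{room}
r\le m_0-\ell_0-C\big(s^{1/3}+B\log s+\sqrt{r(B+\log s)}\,\big)
\end{equation}
with $C$ large. We claim that $q_f(n,s)$ is at least the number of partitions $\nu$ of $r$ in a $B\times B$ box.

Apply Lemma \ref{res} with $x_0=s+B+1$, and let $k$ be the common cardinality. Take the set of size $s-k$ corresponding to $\nu$, and adjoin the member of the family with $f$-sum $E_0$. The union has $s$ elements. It differs from $\{1,\dots,s\}$ only at distance less than $R$ from $s$, for an integer $R\asymp B+s^{1/3}$ with $R>B+k$. Its partition $\lambda$ has size $r+a$, where $a\ll s^{1/3}+B\log s$ does not depend on $\nu$, and
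\[
E_s(\lambda)=(r+a)g+O\big(f''(s)(r(B+\log s)+aR)\big).
\]
Put $U=m_0-r-a$. For $R\le\ell\le U-R$, replace the element $s+\ell-U$ by $s+\ell$. The partition now has size $m_0$, and the $f$-sum has increased by
\[
Ug+f''(s)\big(U(\ell-U/2)+O(U+U^3/s)\big).
\]
By \eqref{room} and $U\ll s^{3/5}$, the new $f$-sum is less than $n$ at $\ell=R$ and greater than $n$ at $\ell=U-R$. It moves in steps of size $O(f''(s)U)=o(s^{d-4/3})$. So for some $\ell$ it falls short of $n$ by an amount in $[0,s^{d-4/3}]$. This amount is a multiple of $D$, because $m_0$ is admissible. We remove it by changing the member of the family. The final set determines $\nu$, which proves the claim.

Taking $r=B=0$ shows that $q_f(n,s)>0$ for $u_0+Cs^{1/3}\le u\le s^{3/5}$. For larger $u$, positivity follows from Theorems \ref{hot} and \ref{cold}, since $3/5>4/7$. As $g=f'(s)(1+O(1/s))$, this proves the formula for $N_f(s)$.

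If $u\ge(1+\varepsilon)u_0$, we may take $B=\Lambda$ and $r=u-\ell_0-o(u)\asymp u$. The box then contains at least $p(r)-2\sum_{\ell>\Lambda}p(r-\ell)\sim p(r)$ partitions of $r$. This gives the lower bound in \eqref{logf}.
\end{proof}

\begin{remark}
The exponent $4/7$ enters only through the condition on $W\omega^2$ in Lemma \ref{llt}. We expect it to mark a further change of behaviour when $d\ge3$, though we have not proved this. The sum of the squared contents fluctuates by about $u^{7/4}$. This must exceed $s$ if the term involving $f'''(s)$ is to smooth out the spacing $f''(s)$.
\end{remark}

\end{document}
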